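\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\rank}{rank}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{A lower bound for the Gauss degree of theta divisors,\\
and a characterization of Varley's fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent\textbf{Abstract:}
We prove two results on the Gauss map of the theta divisor of an indecomposable principally polarized complex abelian variety of dimension $g$.
First, its degree exceeds $\frac32(g-1)$, with the single exception of Varley's fourfold.
Second, it is Galois only for $g=2$ and for Varley's fourfold.
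It follows that for every $g\geq5$ the Gauss loci of even degree at least $4$ are not all distinct, as Codogni, Grushevsky and Sernesi \cite{CGS} expected.
\end{small}

\section{Introduction}

Let $(A,\Theta)$ be a principally polarized complex abelian variety (ppav) of dimension $g\geq2$.
We write $A=V/\Lambda$ and take $\Theta$ symmetric.
The Gauss map
\begin{equation}
  \gamma:\Theta\dashrightarrow P=\mathbb{P}(V^*)\simeq\mathbb{P}^{g-1}
\end{equation}
sends a smooth point of $\Theta$ to its tangent hyperplane.
It is dominant when $(A,\Theta)$ is indecomposable (\cite{BL} \S4.4).
Its degree is $g!$ for a smooth $\Theta$, $\binom{2g-2}{g-1}$ for a non-hyperelliptic Jacobian, and $2^{g-1}$ for a hyperelliptic one.

Codogni, Grushevsky and Sernesi \cite{CGS} stratified the moduli space $\mathcal{A}_g$ by this degree, and asked which values it takes.
For indecomposable ppav's they proved the following.
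\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item When $g\geq3$, the degree is even and lies between $4$ and $g!$ (\cite{CGS} \S3).
\item When $g=4$, each of $4,6,\ldots,24$ occurs. The value $4$ occurs only for the fourfold $A_V$ found by Varley \cite{Varley} (\cite{CGS} \S4).
\end{enumerate}
They expected that some strata would coincide already for $g=5$.
Later, Codogni and Kr\"amer \cite{CK} proved the semicontinuity of the degree.
Podelski \cite{Podelski} constructed Prym varieties of low Gauss degree which generalize $A_V$.

We give a lower bound which holds for every indecomposable ppav other than $A_V$ (Theorem \ref{thm:bound}), and which confirms this expectation for all $g\geq5$ (Corollary \ref{cor:loci}).
Nothing is assumed about the endomorphisms of $A$ or the singularities of $\Theta$.
In particular $\gamma$ may have fibers of positive dimension, as in \cite{AC}.
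We do not determine the whole set of degrees.
The bound is also probably far from optimal for large $g$, since for $g\geq5$ we know no positive degree below $2^{g-1}$.

The proof uses traces of holomorphic forms, a method due to Mumford \cite{Mumford}.
By this method, the result of Alzati and Pirola \cite{AP} bounds the degree of any dominant rational map $\Theta\dashrightarrow\mathbb{P}^{g-1}$ from below by $g$.
The factor $\frac32$ also appears in the bound of Colombo, Martin, Naranjo and Pirola \cite{CMNP} for the degree of irrationality of a \emph{very general} abelian variety.
In place of a genericity assumption, we use the fact that the local inverses of $\gamma$ are gradient maps, together with a theorem of Ax \cite{Ax}.

Our second result concerns Galois Gauss maps.
The argument above shows that a Gauss map of small degree is Galois, and we classify these in Theorem \ref{thm:galois}.
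The last case to be excluded is the sixfold attached to the Coxeter--Todd lattice.

We fix the terminology for the strata, following \cite{CGS}.
\begin{definition}
For $d\geq0$, the Gauss locus $G_d^{(g)}\subset\mathcal{A}_g$ is the set of ppav's with $\deg\gamma\leq d$.
A decomposable ppav has $\deg\gamma=0$.
\end{definition}

In \S2 we state the results and prove that small degree forces $\gamma$ to be Galois.
In \S3 we treat Galois Gauss maps and complete the proofs.
Appendix A contains a proof of the case of Ax's theorem that we need.

\section{Sheets of the Gauss map}

\subsection{Summary of results}

From now on $(A,\Theta)$ is indecomposable, so that $\Theta$ is irreducible.

\begin{theorem}\label{thm:bound}
Unless $(A,\Theta)$ is Varley's fourfold, we have
\[ \deg\gamma>\tfrac32(g-1). \]
\end{theorem}

\begin{theorem}\label{thm:galois}
The extension $\C(\Theta)/\C(P)$ is Galois if and only if $g=2$ or $(A,\Theta)$ is Varley's fourfold.
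\end{theorem}

Theorem \ref{thm:bound} has the following immediate consequence.

\begin{corollary}\label{cor:loci}
Let $g\geq5$. For $0\leq d\leq\frac32(g-1)$, the locus $G_d^{(g)}$ consists exactly of the decomposable ppav's.
In particular, $G_4^{(g)}=G_6^{(g)}$.
\end{corollary}

\subsection{Notations and reformulation}

We put
\[ n=g-1,\qquad N=\deg\gamma,\qquad r=N-n. \]
Let $P^\circ\subset P$ be a dense Zariski open set over which $\gamma$ restricts to a finite \'etale covering $X\to P^\circ$, with $X$ in the smooth locus of $\Theta$.
This covering is connected.
We write $\Delta$ for its group of deck transformations.

Over a small ball $\Omega\subset P^\circ$ the covering has $N$ sections.
We lift them to holomorphic maps $x_1,\ldots,x_N:\Omega\to V$.
For $\xi\in\Omega$ we set $W=T_\xi P$ and $H=\ker\xi\subset V$.
By the definition of $\gamma$ we have
\begin{equation}\label{legendre}
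  \xi(dx_i)=0.
\end{equation}
Thus we obtain isomorphisms of $n$-dimensional spaces
\[ S_i=d_\xi x_i:W\to H,\qquad T_i=S_i^{-1}:H\to W. \]
The element $-1\in\Delta$ gives an involution $i\mapsto\bar\imath$ of the indices, with $S_{\bar\imath}=-S_i$.
It has no fixed point and commutes with the monodromy.

We shrink $\Omega$ so that the following holds for all $i,j$.
The distinct eigenvalues of $T_iS_j$ are holomorphic functions $\lambda$ on $\Omega$, and the ranks of $S_j-\lambda S_i$ and of $S_j-S_i$ are constant.
Then
\[ \rho_{ij}=\min_{\lambda\in\C}\rank(S_j-\lambda S_i) \]
is independent of $\xi\in\Omega$, and $\rho_{ij}=\rho_{ji}$.

The main step towards Theorem \ref{thm:bound} is the following statement, which we prove in this section.

\begin{theorem}\label{thm:small}
If $2r\leq n$, that is, if $N\leq\frac32n$, then $X\to P^\circ$ is Galois.
\end{theorem}

\subsection{Review of known results}

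The first proposition is due to Ein and Lazarsfeld.

\begin{proposition}(\cite{EL} Theorem 1)\label{prop:EL}
The divisor $\Theta$ is normal and has rational singularities.
\end{proposition}

\begin{proposition}(\cite{Mumford,Griffiths})\label{prop:trace}
Let $Z\to Z'$ be a generically finite surjective morphism of smooth projective varieties.
The trace of a holomorphic $k$-form on $Z$ is a holomorphic $k$-form on $Z'$.
In particular, it is zero if $k\geq1$ and $Z'$ is a projective space.
\end{proposition}

For an irreducible subvariety $Z$ of an abelian variety, let $E(Z)$ be the Lie algebra of the abelian subvariety generated by $Z-Z$.
It is spanned by the tangent spaces of $Z$ at its smooth points.
An abelian variety has only countably many abelian subvarieties, so there are only countably many possibilities for $E(Z)$.
The next proposition is a special case of a theorem of Ax (see also Appendix A).

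\begin{proposition}(\cite{Ax})\label{prop:Ax}
Let $A'$ be an abelian variety and $\Gamma$ a linear subspace of its Lie algebra.
Let $K$ be a connected complex manifold, and $f:K\to A'$ a holomorphic immersion whose differential takes values in $\Gamma$.
If $Z$ is the Zariski closure of $f(K)$, then
\[ \dim E(Z)-\dim(E(Z)\cap\Gamma)\leq\dim Z-\dim K. \]
\end{proposition}

\subsection{Lemmas on the covering}

We prepare three lemmas.
They concern deck transformations, traces and linear algebra respectively.

\begin{lemma}\label{lem:deck}
Let $g\geq3$.
Each element of $\Delta$ is the restriction of a map $x\mapsto\zeta x+a$, where $a\in A$ and $\zeta\in\C^*$ is a scalar with $\zeta\Lambda=\Lambda$.
Sending it to $\zeta$ identifies $\Delta$ with the group of roots of unity $\mu_2$, $\mu_4$ or $\mu_6$.
\end{lemma}
{\it Proof.}
Let $\tilde\Theta\to\Theta$ be a resolution.
We have $H^1(\mathcal{O}_A(-\Theta))=H^2(\mathcal{O}_A(-\Theta))=0$, so Proposition \ref{prop:EL} gives $h^1(\mathcal{O}_{\tilde\Theta})=h^1(\mathcal{O}_\Theta)=g$.
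The maps $\pi_1(\tilde\Theta)\to\pi_1(\Theta)\to\pi_1(A)$ are surjective, by normality and by the Lefschetz theorem.
Hence $A$ is the Albanese variety of $\tilde\Theta$.

Every birational automorphism of $\Theta$ is therefore of the form $x\mapsto\alpha(x)+a$, with $\alpha$ an automorphism of $A$.
If it commutes with $\gamma$ and induces the identity on $P$, then $\alpha$ preserves a general hyperplane of $V$.
So $\alpha$ is a scalar $\zeta$.
If $\zeta=1$, then $\Theta+a=\Theta$, and hence $a=0$.
Finally, $\zeta$ is a root of unity and the real scalar $\zeta+\zeta^{-1}$ preserves $\Lambda$, so $\zeta+\zeta^{-1}\in\Z$.
As $-1\in\Delta$, the lemma follows. ~~$\square$

\begin{lemma}\label{lem:trace}
Let $\xi\in\Omega$.
\\
(i) Let $\Pi\subset P$ be a linear subspace through $\xi$.
Every orbit of $\pi_1(\Pi\cap P^\circ,\xi)$ on the indices has more than $\dim\Pi$ elements.
In particular, $r\geq1$.
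\\
(ii) Let $U\subset H$ be a subspace and $Y:U\to W$ a linear map.
The number of indices $i$ for which $Y-T_i|_U$ is not injective is less than $\dim U+r$.
\end{lemma}
{\it Proof.}
An orbit $O$ corresponds to a connected component of the restriction of $X$ to $\Pi\cap P^\circ$.
We apply Proposition \ref{prop:trace} to a resolution of its closure in $A\times\Pi$, and to the pull-backs of the invariant forms on $A$.
This gives $\sum_{i\in O}\wedge^k(S_i|_{T_\xi\Pi})=0$ for all $k\geq1$.
Expanding the determinant, we obtain
\begin{equation}\label{det}
  \sum_{i\in O}\det\bigl(1-YS_i|_{T_\xi\Pi}\bigr)=|O|\neq0
\end{equation}
for every linear map $Y:H\to T_\xi\Pi$.

(i) Suppose $|O|\leq\dim\Pi$.
Since each $S_i$ is injective, we can choose vectors $w_i\in T_\xi\Pi$ $(i\in O)$ one after another so that the $S_iw_i$ are linearly independent.
A map $Y$ with $YS_iw_i=w_i$ for all $i\in O$ contradicts \eqref{det}.
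Taking $\Pi=P$ gives $N>n$.

(ii) Suppose there are at least $\dim U+r$ such indices.
Then at most $n-\dim U$ indices $i$ remain.
For these we choose vectors $v_i\in H$ which are linearly independent modulo $U$, and we extend $Y$ to $H$ so that $Yv_i=T_iv_i$.
Now $1-YS_i=(T_i-Y)S_i$ is singular for every $i$.
This contradicts \eqref{det} for $\Pi=P$. ~~$\square$

\begin{lemma}\label{lem:linear}
Assume $2r\leq n$.
Let $R_1,\ldots,R_r$ be endomorphisms of $H$ such that $\rank(R_t-\lambda)\geq r$ for all $t$ and all $\lambda\in\C$.
Then for general $v_1,\ldots,v_r\in H$, the $2r$ vectors $v_t,R_tv_t$ are linearly independent.
\end{lemma}
{\it Proof.}
Let $0\leq t<r$, and assume inductively that $U=\langle v_s,R_sv_s \mid s\leq t\rangle$ has dimension $2t$ for general $(v_1,\ldots,v_t)$.
Put $R=R_{t+1}$.
Suppose that, for all these tuples and all $v\in H$, we have $v\wedge Rv=0$ in $\wedge^2(H/U)$.

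Since $\dim H/U\geq2$, polarizing this identity shows $RU\subset U$.
Every non-zero vector of $H/U$ is then an eigenvector, so $(R-\lambda)H\subset U$ for some eigenvalue $\lambda$ of $R$.
There are finitely many eigenvalues, and the inclusion is a closed condition on the tuple.
Hence one $\lambda$ works for all the tuples.

The subspace $F=(R-\lambda)H$ is fixed, and $\dim F\geq r>t$.
For a general tuple we get
\[ 2t=\dim U\geq\dim\bigl(F+\langle v_1,\ldots,v_t\rangle\bigr)=\min(\dim F+t,\,n)>2t. \]
This contradiction completes the induction. ~~$\square$

\subsection{Pairs of sheets}

In the rest of this section we assume $2r\leq n$.
Since $r\geq1$, we then have
\begin{equation}\label{range}
  g\geq3,\qquad 3r\leq N\leq\tfrac32n.
\end{equation}

\begin{lemma}\label{lem:kernel}
If $i\neq j$, then $\dim\ker(S_i-S_j)<r$.
\end{lemma}
{\it Proof.}
We join two distinct indices $i,j$ by an edge when $\dim\ker(S_i-S_j)\geq r$.
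By analytic continuation, this graph is invariant under the monodromy group.
That group is transitive, so the graph is regular of some degree $e$.

Suppose $e\geq1$.
If $e=1$, there are $N/2$ disjoint edges.
If $e\geq2$, Vizing's theorem partitions the $Ne/2$ edges into $e+1$ matchings, and one of them has at least $N/3$ edges.
By \eqref{range}, in both cases we find $r$ disjoint edges $\{i_t,j_t\}$.

Each space $\ker(T_{i_t}-T_{j_t})$ has dimension at least $r$.
So we can choose linearly independent vectors $v_t\in\ker(T_{i_t}-T_{j_t})$.
On their span $U$ we define $Yv_t=T_{i_t}v_t$.
Then $Y-T_i|_U$ is not injective for $2r=\dim U+r$ indices, which contradicts Lemma \ref{lem:trace} (ii). ~~$\square$

\begin{proposition}\label{prop:rigid}
If $\rho_{ij}<r$, then $i$ and $j$ lie in the same orbit of $\Delta$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:rigid}}

We put $\rho=\rho_{ij}$ and $c=n-\rho$.
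Since $\rho\leq r-1$, we have
\begin{equation}\label{c}
  c\geq\tfrac n2+1>r.
\end{equation}
Let $\lambda$ be the holomorphic function on $\Omega$ for which $D=S_j-\lambda S_i$ has rank $\rho$.
The kernel of $D$ is a distribution $\mathcal{D}$ of rank $c$.

\medskip
\noindent{\it Step 1: $\lambda$ is constant.}
We choose coordinates on $V$ such that the points of $\Omega$ are written as $\xi=(1,p_1,\ldots,p_n)$, and identify $H$ with $\C^n$ by the last $n$ coordinates.
Put $h_k=\xi(x_k)$.
By \eqref{legendre}, the last $n$ coordinates of $x_k$ form the gradient of $h_k$.
Thus $S_k$ is the Hessian matrix of $h_k$, and we regard $S_k$ and $D$ as symmetric bilinear forms.

Let $C=\partial^3h_j-\lambda\,\partial^3h_i$, which is a symmetric trilinear form.
Let $u,v$ be local sections of $\mathcal{D}$.
Differentiating $D(u,v)=0$ in a direction $w$, we get
\[ C(u,v,w)=d\lambda(w)\,S_i(u,v). \]
If $w$ also lies in $\mathcal{D}$, the symmetry of $C$ gives
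\[ d\lambda(w)\,S_i(u,v)=d\lambda(u)\,S_i(w,v). \]
Wherever $d\lambda|_{\mathcal{D}}\neq0$, this forces $S_i|_{\mathcal{D}}$ to have rank at most $1$.
But $S_i$ is non-degenerate, so this rank is at least $2c-n\geq2$.
Therefore $d\lambda$ vanishes on $\mathcal{D}$.

Suppose that $\lambda$ is not constant.
We take a point at which $d\lambda\neq0$, and let $a$ be the value of $\lambda$ there.
On the level set $\{\lambda=a\}$, the differential of $x_j-ax_i$ has kernel $\mathcal{D}$.
Hence $x_j-ax_i$ is constant on a connected submanifold $K$ of dimension $c$.
We apply Proposition \ref{prop:Ax} to
\[ (x_i,x_j):K\to A\times A,\qquad \Gamma_a=\{(v,av)\mid v\in V\}. \]
The Zariski closure $Z$ of the image lies in the closure of $X\times_{P^\circ}X$, so $\dim Z\leq n$.
With $E=E(Z)$, we obtain
\[ \dim E-\dim(E\cap\Gamma_a)\leq n-c<c\leq\dim(E\cap\Gamma_a). \]
Thus $E\cap\Gamma_a$ has more than half the dimension of $E$.
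Since $\Gamma_a\cap\Gamma_{a'}=0$ for $a\neq a'$, the space $E$ determines $a$.
There are countably many possible $E$ and uncountably many values $a$.
This contradiction shows that $\lambda$ is constant.

\medskip
\noindent{\it Step 2: there is a constant $\kappa$ such that}
\begin{equation}\label{moment}
  D\otimes D=\kappa\sum_{k=1}^N S_k\otimes S_k\quad\text{on }\Omega.
\end{equation}
If $\rho=0$ we take $\kappa=0$, so assume $\rho>0$.
The map $z=x_j-\lambda x_i:\Omega\to V$ has differential $D$.
After shrinking $\Omega$, it is a submersion onto a submanifold $M\subset V$ of dimension $\rho$.
Consider the projectivized conormal bundle
\[ \mathcal{N}=\{(y,\eta)\in M\times P \mid \eta(T_yM)=0\}, \]
which is a manifold of dimension $n$.
By \eqref{legendre}, the map $\xi\mapsto(z(\xi),\xi)$ identifies $\Omega$ with an open subset of $\mathcal{N}$.
The projection $\mathcal{N}\to M$ extends $z$ to a single-valued map on $\mathcal{N}$.

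Fix $\xi\in\Omega$.
The fiber of $\mathcal{N}\to M$ through it is a linear subspace $\Pi\subset P$ of dimension $c$.
Let $G$ be the permutation group of the indices induced by $\pi_1(\Pi\cap P^\circ,\xi)$.
We pull the covering back to the part of $\mathcal{N}$ over $P^\circ$, and continue the identity $dx_j-\lambda\,dx_i=dz$ along loops in this fiber.
At $\xi$ we obtain the following equalities of maps on the whole of $W$:
\begin{equation}\label{orbit}
  S_{\sigma j}=\lambda S_{\sigma i}+D\qquad(\sigma\in G).
\end{equation}

By Lemma \ref{lem:trace} (i), \eqref{c} and \eqref{range}, each $G$-orbit has more than $N/3$ elements.
So there are at most two orbits, and the involution permutes them.
If it preserved each orbit, averaging \eqref{orbit} over $G$ would give $D=0$.
Hence there are exactly two orbits, $O\ni i$ and $\bar O$.

Suppose first that $j\in O$, and let $\beta$ be the average of the $S_k$ for $k\in O$.
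Averaging \eqref{orbit} gives $D=(1-\lambda)\beta$.
Thus $\lambda\neq1$, and
\[ S_{\sigma j}-\beta=\lambda(S_{\sigma i}-\beta)\qquad(\sigma\in G). \]
We also have $\lambda\neq-1$.
Otherwise $S_j-S_{\bar\imath}=D$ would be non-zero with kernel of dimension $c>r$, contrary to Lemma \ref{lem:kernel}.
Now we take the tensor square of the last displayed identity and sum over $G$.
Since $\lambda^2\neq1$, we get $\sum_{k\in O}(S_k-\beta)^{\otimes2}=0$.
Consequently
\[ \sum_{k=1}^NS_k\otimes S_k=2\sum_{k\in O}S_k\otimes S_k=N\,\beta\otimes\beta. \]
So \eqref{moment} holds at $\xi$ with $\kappa=(1-\lambda)^2/N$.

If $j\in\bar O$, we apply the same argument to $(\bar\jmath,-\lambda,-D)$ and find $\kappa=(1+\lambda)^2/N$.
One of these two analytic identities holds at each point of $\Omega$.
Hence one of them holds identically.

\medskip
\noindent{\it Step 3: conclusion.}
Consider an element of $\pi_1(P^\circ,\xi)$ which fixes $i$, and let $j'$ be the image of $j$.
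The right hand side of \eqref{moment} is invariant under the monodromy.
Since $\lambda$ is constant, $D'=S_{j'}-\lambda S_i$ satisfies $D'\otimes D'=D\otimes D$, that is, $D'=\pm D$.
Then $S_j-S_{j'}=D-D'$ has kernel of dimension at least $c>r$, and Lemma \ref{lem:kernel} gives $j'=j$.

Thus the stabilizer of $i$ fixes $j$.
For a connected finite covering, this means that a deck transformation takes $i$ to $j$. ~~$\square$

\subsection{Proof of Theorem \ref{thm:small}}

Suppose that the covering is not Galois.
Then $\Delta$ has at least two orbits on the indices, and each orbit consists of $|\Delta|/2$ pairs $\{i,\bar\imath\}$.
Taking one pair from each orbit in turn, we list the $N/2$ pairs so that consecutive pairs lie in different orbits.

From three consecutive pairs $\{i,\bar\imath\},\{j,\bar\jmath\},\{k,\bar k\}$ we form the two triples $(i,\bar\imath,j)$ and $(k,\bar k,\bar\jmath)$.
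From two consecutive pairs we can form one such triple.
By \eqref{range} we have $N/2\geq\lceil3r/2\rceil$.
So we obtain $r$ disjoint triples
\[ (i_t,\bar\imath_t,j_t),\qquad t=1,\ldots,r, \]
with $i_t$ and $j_t$ in different orbits.

By Proposition \ref{prop:rigid}, the endomorphisms $R_t=S_{i_t}T_{j_t}$ satisfy the hypothesis of Lemma \ref{lem:linear}.
We choose $v_1,\ldots,v_r$ as in that lemma, and let $U$ be the $2r$-dimensional span of the vectors $v_t$ and $R_tv_t$.
We define $Y:U\to W$ by
\[ Yv_t=T_{j_t}v_t,\qquad Y(R_tv_t)=T_{i_t}v_t. \]
Since $T_{i_t}R_t=T_{j_t}$ and $T_{\bar\imath_t}=-T_{i_t}$, we have
\[ (Y-T_{j_t})v_t=0,\qquad (Y-T_{i_t})(v_t+R_tv_t)=0,\qquad (Y-T_{\bar\imath_t})(v_t-R_tv_t)=0. \]
Hence $Y-T_i|_U$ is not injective for $3r=\dim U+r$ indices.
This contradicts Lemma \ref{lem:trace} (ii). ~~$\square$

\section{Galois Gauss maps}

\subsection{The Coxeter--Todd lattice}

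Let $\omega$ be a primitive cube root of unity, and assume $\omega\Lambda=\Lambda$.
We multiply the Hermitian form of the principal polarization by $\sqrt3/2$.
This makes $\Lambda$ a positive definite unimodular Hermitian lattice of rank $g$ over $\Z[\omega]$.
It is indecomposable, because an orthogonal decomposition would decompose $(A,\Theta)$.
The following proposition is part of Feit's classification.

\begin{proposition}(\cite{Feit}; see also \cite{CS,Atlas})\label{prop:Feit}
The only indecomposable positive definite unimodular Hermitian $\Z[\omega]$-lattice of rank between $2$ and $6$ is the Coxeter--Todd lattice, which has rank $6$.
Its automorphism group contains a central extension $\tilde G$ of the simple group $\mathrm{PSU}_4(3)$ by the scalars $\mu_6$.
The group $\tilde G$ acts irreducibly on $\C^6$.
\end{proposition}

We also need one fact about this simple group.

\begin{proposition}(\cite{Atlas})\label{prop:atlas}
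The index of a maximal subgroup of $\mathrm{PSU}_4(3)$ is $112$, $126$, $162$, or at least $280$.
\end{proposition}

\subsection{The ramification divisor}

\begin{proposition}\label{prop:six}
The Gauss map is never Galois of degree $6$.
\end{proposition}
{\it Proof.}
Suppose that it is.
We have $g\geq3$, since $N=2$ for $g=2$.
We also have $g\leq6$ by Lemma \ref{lem:trace} (i), and $\Delta=\mu_6$ by Lemma \ref{lem:deck}.
Proposition \ref{prop:Feit} now shows that $g=6$ and that $\Lambda$ is the Coxeter--Todd lattice.
Each element of $\tilde G$, composed with a unique translation, preserves $\Theta$.
So $\tilde G$ acts on $\Theta$, and $\gamma$ is equivariant.

On the smooth locus of $\Theta$, both the canonical bundle and $\gamma^*\mathcal{O}(1)$ are restrictions of $\mathcal{O}_A(\Theta)$.
Let $B$ be the closure of the ramification divisor of $\gamma$.
It is $\tilde G$-invariant.
Since $\Theta$ is normal, $B$ belongs to $|\mathcal{O}_\Theta(7\Theta)|$.
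We define the degree of a $4$-cycle $Z$ to be $(\Theta^4\cdot Z)/4!$.
The class $[\Theta]^4/4!$ is integral, so each component of $B$ has positive integral degree.
Moreover,
\begin{equation}\label{210}
  \deg B=\frac{7\cdot6!}{4!}=210.
\end{equation}

Let $Z$ be a component of $B$.
If $\gamma|_Z$ were generically finite, $Z$ would be a ramified divisor of a Galois extension, and its non-trivial inertia group would fix it pointwise.
But by Lemma \ref{lem:deck}, a non-trivial element of $\Delta$ has only finitely many fixed points.
So the general fiber of $\gamma|_Z$ has positive dimension.

For an irreducible curve $C$ in the fiber over $\xi$, we have $0\neq E(C)\subset\ker\xi$.
There are only countably many such subspaces $E(C)$.
Hence the irreducible variety $\gamma(Z)$ spans a proper linear subspace of $P$.
This subspace is not $\tilde G$-invariant, by irreducibility.
The size of the $\tilde G$-orbit of $Z$ is a multiple of the size of the orbit of this subspace.
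Therefore it is a multiple of the index of a maximal subgroup of $\mathrm{PSU}_4(3)$.

By \eqref{210}, the number $210$ is thus a sum of such indices, with repetitions allowed.
Each of them is at least $112$, and none equals $210$, by Proposition \ref{prop:atlas}.
This is a contradiction. ~~$\square$

\subsection{Proof of Theorems \ref{thm:bound} and \ref{thm:galois}}

We begin with Theorem \ref{thm:galois}.
For $g=2$ the Gauss map has degree $2$, so it is Galois.
For Varley's fourfold we have $N=4\leq\frac32\cdot3$, so it is Galois by Theorem \ref{thm:small}.

Conversely, assume that $g\geq3$ and that $\gamma$ is Galois.
Lemma \ref{lem:deck} gives $N\in\{2,4,6\}$, and Lemma \ref{lem:trace} (i) gives $N\geq g$.
In view of Proposition \ref{prop:six}, we have $N=4$ and $g\in\{3,4\}$.

Suppose $g=3$.
Then $(A,\Theta)$ is the Jacobian of a smooth curve.
By Lemma \ref{lem:deck} and the Torelli theorem, one of the scalars $\pm\sqrt{-1}$ is induced by an automorphism of the curve.
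This automorphism acts trivially on the canonical image, so it is the identity or the hyperelliptic involution.
These induce $\pm1$, which is a contradiction.

Hence $g=4$ and $N=4$.
By the result (2) of \cite{CGS} recalled in \S1, $(A,\Theta)$ is Varley's fourfold.
This proves Theorem \ref{thm:galois}.

Finally, suppose $\deg\gamma\leq\frac32(g-1)$.
Then $g\geq3$ by \eqref{range}, and $\gamma$ is Galois by Theorem \ref{thm:small}.
So Theorem \ref{thm:bound} follows from Theorem \ref{thm:galois}. ~~$\square$

\subsection*{Appendix A ~ Ax's theorem}

We prove Proposition \ref{prop:Ax} by Ax's argument with closed differential forms.
The variety $Z$ is irreducible, since $K$ is connected.
Put $k=\dim E(Z)-\dim(E(Z)\cap\Gamma)$.
The invariant $1$-forms on $A'$ which vanish on $\Gamma$ restrict to a $k$-dimensional space of closed forms on the smooth locus of $Z$.
Let $\eta_1,\ldots,\eta_k$ be a basis of this space.
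These forms pull back to zero on $K$.

We claim that they are linearly independent over $\C(Z)$.
If not, after renumbering we can write
\[ \eta_{s+1}=\sum_{l=1}^s\varphi_l\,\eta_l,\qquad\varphi_l\in\C(Z), \]
where $\eta_1,\ldots,\eta_s$ are independent over $\C(Z)$.
Let $Z^\circ$ be a dense smooth Zariski open set on which the $\varphi_l$ are regular and $\eta_1,\ldots,\eta_s$ are pointwise independent.
Then $K^\circ=f^{-1}(Z^\circ)$ is connected and dense in $K$.

Differentiating the relation gives $\sum_l d\varphi_l\wedge\eta_l=0$.
We contract this with the image $v$ of a tangent vector of $K^\circ$, and get $\sum_l d\varphi_l(v)\,\eta_l=0$.
So each $\varphi_l$ is constant on the Zariski dense set $f(K^\circ)$, and hence on $Z$.
This contradicts the independence of the $\eta_l$ over $\C$, and proves the claim.

At a general point of $f(K)$, we therefore have $k$ independent cotangent vectors of $Z$ which vanish on a subspace of dimension $\dim K$.
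Thus $k\leq\dim Z-\dim K$. ~~$\square$

\begin{thebibliography}{99}

\bibitem{AP} A. Alzati and G. P. Pirola,
On the holomorphic length of a complex projective variety,
Arch. Math. {\bf 59} (1992), 398--402.

\bibitem{AC} R. Auffarth and G. Codogni,
Theta divisors whose Gauss map has a fiber of positive dimension,
J. Algebra {\bf 548} (2020), 153--161.

\bibitem{Ax} J. Ax,
Some topics in differential algebraic geometry I: Analytic subgroups of algebraic groups,
Amer. J. Math. {\bf 94} (1972), 1195--1204.

\bibitem{BL} C. Birkenhake and H. Lange,
{\it Complex Abelian Varieties}, 2nd ed., Springer, 2004.

\bibitem{CGS} G. Codogni, S. Grushevsky and E. Sernesi,
The degree of the Gauss map of the theta divisor,
Algebra Number Theory {\bf 11} (2017), 983--1001.

\bibitem{CK} G. Codogni and T. Kr\"amer,
Semicontinuity of Gauss maps and the Schottky problem,
arXiv:2010.00053.

\bibitem{CMNP} E. Colombo, O. Martin, J. C. Naranjo and G. P. Pirola,
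Degree of irrationality of a very general abelian variety,
Int. Math. Res. Not. (2022), 8295--8313.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson,
{\it Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{CS} J. H. Conway and N. J. A. Sloane,
The Coxeter--Todd lattice, the Mitchell group, and related sphere packings,
Math. Proc. Cambridge Philos. Soc. {\bf 93} (1983), 421--440.

\bibitem{EL} L. Ein and R. Lazarsfeld,
Singularities of theta divisors and the birational geometry of irregular varieties,
J. Amer. Math. Soc. {\bf 10} (1997), 243--258.

\bibitem{Feit} W. Feit,
Some lattices over $\mathbb{Q}(\sqrt{-3})$,
J. Algebra {\bf 52} (1978), 248--263.

\bibitem{Griffiths} P. Griffiths,
Variations on a theorem of Abel,
Invent. Math. {\bf 35} (1976), 321--390.

\bibitem{Mumford} D. Mumford,
Rational equivalence of $0$-cycles on surfaces,
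J. Math. Kyoto Univ. {\bf 9} (1968), 195--204.

\bibitem{Podelski} C. Podelski,
The Gauss map for bielliptic Prym varieties,
arXiv:2311.13521.

\bibitem{Varley} R. Varley,
Weddle's surfaces, Humbert's curves, and a certain 4-dimensional abelian variety,
Amer. J. Math. {\bf 108} (1986), 931--951.

\end{thebibliography}
\end{document}
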